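\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Equilibrium Formula\\ for Platform-Induced Coordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chitiva and Hernández (2026) find the unique Bayes-Nash equilibrium of a
coordination game in which users have private types and read posts selected by
a platform. This paper gives a one-page proof of their theorem that relies on
no outside result and solves no system of equations. Subtracting one explicit
term from each action removes the private types from the best responses. The
game that remains has a common additive state, and it is solved by counting
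the readers of each post. The proof treats known and unknown networks
together, and it gives uniqueness even when users disagree about the network.
The two theorems of Chitiva and Hernández on collective action follow in a few
lines.

\medskip
\noindent\textbf{Keywords:} Coordination games $\cdot$ private types $\cdot$
information networks $\cdot$ platforms

\noindent\textbf{JEL:} C72 $\cdot$ D82 $\cdot$ D85
\end{abstract}

\section{Introduction}\label{sec:intro}

A post on social media tells its reader something about the world and
something about the person who wrote it. A reader who wants to act like other
people needs both pieces of information, and she also needs to know how many
others have them. \citet{CH}, henceforth CH, model this situation as a
quadratic coordination game on a directed network. Their main theorem states
that the equilibrium is unique and gives it in closed form for every network.
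Their results on collective action, welfare and polarisation are all derived
from that formula.

This paper asks how much work the theorem requires. The proof in CH has four
parts. Uniqueness is obtained by constructing a potential and applying a
theorem on teams due to \citet{MR}. The response of actions to the state is
imported from \citet{HK}. The response to types is found by postulating six
coefficients for each author, regrouping the resulting double sums, and
solving six simultaneous equations. A final argument shows that the formula
is still an equilibrium when users do not know the network.

I show that the response to types needs no separate solution. Subtract from
each action a fixed combination of the user's type and of what her post
reveals about it. The adjusted actions then satisfy the best responses of a
game in which everyone has the same ideal action, and this ideal action is a
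sum with one term for each post. Both kinds of information are thus handled
by a single count of readers. The complete proof consists of two identities
and one inequality.

Nothing is lost in generality. The proof covers every number of users, every
network, and all finite distributions of types and posts that are independent
across users. It also proves slightly more. When users hold subjective beliefs
about the network, CH verify that their formula is an equilibrium, and the
argument below shows that there is no other.

\subsection{Related Literature}\label{sec:literature}

The model and the results proved here are due to CH, apart from the small
extensions noted in Section~\ref{sec:assumptions}. Theirs is the only earlier
proof of the main theorem that I know of. The constants $\gamma$ and $c_k$
below are in their notation. In their Appendix~C they also merge the two roles
of a binary post into one coefficient, as a consequence of the theorem. My
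contribution is the change of variables that merges these roles before the
game is solved.

The closest earlier model is that of \citet{HK}, a beauty contest in the
tradition of \citet{MS} with an additive state and commonly known biases. The
weight $c_k$, and the method of verifying it by counting the players who hold
a signal, come from their paper. Step~2 of my proof is a self-contained
version of that verification. The constant $\gamma$ is also familiar. It
appears whenever a best response to the average of the other players is
rewritten in terms of the average of all players, as in
\citet[Online Appendix]{HR}. Actions that combine a private type with
posterior means of types arise in the two-division model of \citet{ADM}.

The uniqueness step is the standard contraction argument for linear best
responses. \citet[Section~3.1.2]{GM} give it without a common prior, and
\citet{Pin} and \citet{BGKS} use it in recent models of communication on
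networks. General representations of equilibrium, through higher-order
expectations or the inverse of a linear operator, are given by \citet{GM},
\citet{LMO} and \citet{BGKS}. To reach the formula of CH from one of them, the
series or the inverse would still have to be evaluated, and I do not use them.

Section~\ref{sec:model} sets out the game and the theorem, and explains the
idea of the proof. Section~\ref{sec:collective} draws the consequences for the
platform, and Section~\ref{sec:conclusions} closes the paper. The appendix
contains the complete proofs.

\section{Coordination among Users}\label{sec:model}

There is a set $N=\{1,\dots,n\}$ of users, with $n\ge2$. User $k$ has a type
$t_k\in\mathbb{R}$ and a post $s_k\in\mathbb{R}$. Under the common prior, the
pairs $(t_k,s_k)$ are independent across users and take finitely many values.
The state is $\theta=\sum_{k\in N}s_k$. User $i$ chooses $a_i\in\mathbb{R}$
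and receives
\begin{equation}\label{eq:utility}
 u_i=-(1-\alpha)\,(a_i-\beta_1\theta-\beta_2t_i)^2
     -\frac{\alpha}{n-1}\sum_{j\ne i}(a_i-a_j)^2,
\end{equation}
where $\alpha\in(0,1)$ and $\beta_1,\beta_2>0$.

A directed network $G=(N,E)$ without loops determines the feeds. User $i$ sees
the posts of the authors in $I_i=\{i\}\cup\{k:(k,i)\in E\}$, and the
\emph{reach} of author $k$ is $r_k=|\{j\ne k:k\in I_j\}|$. The information of
user $i$ is
\[
 h_i=\bigl(t_i,\ I_i,\ (s_k,r_k)_{k\in I_i}\bigr).
\]
Fix a non-empty set $\mathcal{G}$ of possible networks. Let $H_i$ be the
finite set of values that $h_i$ takes as $G$ ranges over $\mathcal{G}$ and
$(\mathbf{t},\mathbf{s})$ ranges over the support of the prior.

As in CH, users draw no inference about types or posts from the structure of
their feeds. Formally, at each $h_i\in H_i$, user $i$ regards $G$ and
$(\mathbf{t},\mathbf{s})$ as independent. Her belief about $G$ is an arbitrary
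distribution on the networks in $\mathcal{G}$ that are consistent with $h_i$.
Her belief about $(\mathbf{t},\mathbf{s})$ is the prior conditioned on $t_i$
and $(s_k)_{k\in I_i}$. I write $\E_i$ for the expectation under these beliefs
and $\E$ for the expectation under the prior.

\subsection{Equilibrium Action}\label{sec:action}

A strategy is a function $a_i:H_i\to\mathbb{R}$. A profile $\mathbf{a}$ of
strategies is a Bayes-Nash equilibrium if each $a_i(h_i)$ maximises
$\E_i[u_i]$ given the strategies of the others. Put $\delta=\alpha/(n-1)$, and
define the linear operator
\[
 L_i\mathbf{a}=a_i-\delta\sum_{j\ne i}\E_i[a_j].
\]
Expected utility is strictly concave in a user's own action. By the
first-order conditions of \eqref{eq:utility}, $\mathbf{a}$ is therefore an
equilibrium if and only if\footnote{Mixed strategies with finite expected
payoffs add no equilibria, because strict concavity makes every best response
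a single action.}
\begin{equation}\label{eq:br}
 L_i\mathbf{a}=(1-\alpha)\,\E_i[\beta_1\theta+\beta_2t_i]
 \qquad\text{for all } i\in N \text{ and } h_i\in H_i.
\end{equation}

Let $\hat t_k=\E[t_k\mid s_k]$ be the type that readers attribute to author
$k$, and let
\begin{equation}\label{eq:constants}
 \gamma=\frac{\delta}{1+\delta}=\frac{\alpha}{n-1+\alpha},
 \qquad
 c_k=\frac{1-\alpha}{1-\delta r_k}=\frac{(1-\alpha)(n-1)}{n-1-\alpha r_k}.
\end{equation}
The weight $c_k$ is well defined because $\delta r_k\le\alpha<1$. Define the
\emph{effective post} $z_k$, its deviation from the mean, and the
\emph{effective state} $Z$ by
\begin{equation}\label{eq:effective}
 z_k=\beta_1s_k+\beta_2\gamma\,\hat t_k,
 \qquad x_k=z_k-\E[z_k],
 \qquad Z=\sum_{k\in N}z_k .
\end{equation}
Both $z_k$ and $x_k$ are functions of $s_k$ alone.

\begin{theorem}[Equilibrium actions; CH, Theorem 1]\label{thm:main}
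The game has exactly one Bayes-Nash equilibrium. It is
\begin{equation}\label{eq:short}
 a_i^*=\E[Z]+\sum_{k\in I_i}c_kx_k+(1-\alpha)\beta_2\,(t_i-\gamma\hat t_i),
 \qquad i\in N.
\end{equation}
\end{theorem}

Equation~\eqref{eq:short} is the formula of CH. Indeed, in its first two terms
author $k$ contributes $(1-c_k)\E[z_k]+c_kz_k$ if $k\in I_i$, and $\E[z_k]$
otherwise. Since $1-c_k=\alpha(n-1-r_k)/(n-1-\alpha r_k)$, separating the
terms in $\beta_1$ and $\beta_2$ gives the expression as they state it:
\begin{align*}
 a_i^*={}&\beta_1\Biggl[\sum_{k\in I_i}
   \frac{\alpha(n-1-r_k)\E[s_k]+(1-\alpha)(n-1)s_k}{n-1-\alpha r_k}
   +\sum_{k\notin I_i}\E[s_k]\Biggr]\\
 &+\frac{\beta_2\,\alpha}{n-1+\alpha}\Biggl[\sum_{k\in I_i}
   \frac{\alpha(n-1-r_k)\E[t_k]+(1-\alpha)(n-1)\hat t_k}{n-1-\alpha r_k}
   +\sum_{k\notin I_i}\E[t_k]\Biggr]\\
 &+\beta_2\Bigl[(1-\alpha)t_i-\frac{\alpha(1-\alpha)}{n-1+\alpha}\,\hat t_i\Bigr].
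\end{align*}
Theorem~\ref{thm:main} is proved in Appendix~\ref{app:main}.

\subsection{Origin of the Two Constants}\label{sec:idea}

Each constant in \eqref{eq:constants} is fixed by one equation in one unknown.
To remove $t_i$ from the best response of user $i$, subtract
$(1-\alpha)\beta_2(t_i-\gamma\hat t_i)$ from her action, leaving $\gamma$ free
for the moment. Up to the factor $(1-\alpha)\beta_2$, her adjusted best
response contains $\hat t_i$ with weight $\gamma$, and her forecast of every
other $\hat t_j$ with weight $\delta(1-\gamma)$. If
\begin{equation}\label{eq:gamma}
 \gamma=\delta(1-\gamma),
\end{equation}
then her own post and the posts of others enter in the same way. All users now
behave as if their ideal action were $Z$.

In the adjusted game, someone who sees post $k$ responds to $x_k$ directly,
with weight $1-\alpha$. She also follows the $r_k$ other people who see it,
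each with weight $\delta$. A common response $c_k$ must therefore satisfy
\begin{equation}\label{eq:c}
 c_k=1-\alpha+\delta r_kc_k .
\end{equation}
The solutions of \eqref{eq:gamma} and \eqref{eq:c} are the constants in
\eqref{eq:constants}. This also explains why the same weights appear in the
first two lines of the long formula. They multiply two parts of one effective
post.

\subsection{Scope of the Assumptions}\label{sec:assumptions}

CH state their theorem for the \emph{binary model}, in which
$t_k\in\{\underline t,\bar t\}$ and $s_k\in\{\underline s,\bar s\}$, with
$\underline t<\bar t$, $\underline s<\bar s$ and
\[
 \Pr(\bar t)=p,\qquad
 \Pr(\bar s\mid\bar t)=\lambda>\tfrac12,\qquad
 \Pr(\underline s\mid\underline t)=\mu>\tfrac12
\]
for every user. They note that it holds for any finite sets of types and
posts. Theorem~\ref{thm:main} includes these cases and allows the
distributions to differ across users.

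Taking $\mathcal{G}=\{G\}$ gives the game with a fixed network that CH solve
in their Appendix~A.2. Larger sets $\mathcal{G}$ give the setting of their
Remark~1, in which users hold beliefs about the network. These beliefs may
depend on a user's own type, and they need not come from a common prior. The
theorem on teams presupposes such a prior, whereas Step~3 in
Appendix~\ref{app:main} does not. Uniqueness therefore holds in this setting
too.

\section{Consequences for Collective Action}\label{sec:collective}

The platform in CH cares about the collective action $\sum_ia_i^*$. A post
with reach $r$ is seen by $1+r$ users, so its total weight is
\[
 g(r)=\frac{(1-\alpha)(1+r)}{1-\delta r}.
\]
This weight increases strictly from $g(0)=1-\alpha$ to $g(n-1)=n$.

\begin{theorem}[Collective action; CH, Theorem 2]\label{thm:reach}
For every realisation of types and posts,
\begin{equation}\label{eq:aggregate}
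 \sum_{i\in N}a_i^*=n\,\E[Z]+\sum_{k\in N}g(r_k)\,x_k
   +(1-\alpha)\beta_2\sum_{i\in N}(t_i-\gamma\hat t_i).
\end{equation}
Hence two networks with the same reaches induce the same collective action.
\end{theorem}

The platform chooses $G$ after learning the types and before the posts are
drawn. It therefore compares networks by
$A(G)=\E[\sum_ia_i^*\mid\mathbf{t}]$. The three parts of the next result are,
in order, Corollary~3, Theorem~3 and Proposition~5 of CH.

\begin{corollary}\label{cor:platform}
Consider the binary model with $0<p<1$, and a type profile with $n_h$ high
types. Let
\[
 K=(\lambda+\mu-1)\Bigl[\beta_1(\bar s-\underline s)
   +\beta_2\gamma\bigl(\E[t_k\mid\bar s]-\E[t_k\mid\underline s]\bigr)\Bigr].
\]
\begin{enumerate}
 \item[(i)] The unique maximiser of $A$ shows the posts of high types to
 everyone and keeps those of low types private. The unique minimiser does the
 reverse.
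 \item[(ii)] Suppose that $t_i\ne t_j$, $r_i=n-1$ and $r_j=0$. Making the post
 of $i$ private and showing the post of $j$ to everyone are two changes that
 lead to the same value of $A$ if and only if $p=\frac12$.
 \item[(iii)] The value of $A$ at the complete network minus its value at the
 empty network is $(n-1+\alpha)K(n_h-np)$, which vanishes if and only if
 $n_h=np$.
\end{enumerate}
\end{corollary}

\section{Conclusions}\label{sec:conclusions}

Up to a change of variables, the game of CH is a game with a common additive
state. Private types alter the value of each post and add one term to each
action, and neither adjustment involves the network. This is why the
equilibrium formula and the results on collective action have short proofs.
The comparisons of welfare and polarisation in CH are further computations
from the same formula, and I have not revisited them.

\clearpage
\appendix

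\section{Proofs for Section~\ref{sec:model}}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\mathbf{a}^*=\mathbf{b}+(1-\alpha)\beta_2\,\mathbf{d}$, where
\[
 b_i=\E[Z]+\sum_{k\in I_i}c_kx_k,
 \qquad
 d_i=t_i-\gamma\hat t_i .
\]
Both are functions of $h_i$, so they are strategies. Fix a user $i$ and her
information $h_i$.

\medskip
\noindent\textbf{Step 1: Removing the types.}
For $j\ne i$, independence across users gives $\E_i[t_j]=\E_i[\hat t_j]$: both
sides equal $\hat t_j$ if $j\in I_i$, and $\E[t_j]$ otherwise. Since
$\delta(1-\gamma)=\gamma$ and user $i$ knows $\hat t_i$,
\begin{equation}\label{eq:Ld}
 L_i\mathbf{d}
 =t_i-\gamma\hat t_i-\delta(1-\gamma)\sum_{j\ne i}\E_i[\hat t_j]
 =t_i-\gamma\sum_{j\in N}\E_i[\hat t_j].
\end{equation}

\noindent\textbf{Step 2: Counting the readers.}
Post $k$ is seen by $r_k+1$ users, including its author, so
\[
 \sum_{j\ne i}b_j=(n-1)\,\E[Z]+\sum_{k\in I_i}r_kc_kx_k
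                  +\sum_{k\notin I_i}(r_k+1)c_kx_k .
\]
User $i$ knows every term with $k\in I_i$. For $k\notin I_i$, she believes
that $x_k$ has mean zero and is independent of the network, so the last sum
has zero expectation. Since $\delta(n-1)=\alpha$ and
$(1-\delta r_k)c_k=1-\alpha$,
\begin{equation}\label{eq:Lb}
 L_i\mathbf{b}
 =(1-\alpha)\Bigl(\E[Z]+\sum_{k\in I_i}x_k\Bigr)
 =(1-\alpha)\,\E_i[Z].
\end{equation}
Now $Z=\beta_1\theta+\beta_2\gamma\sum_j\hat t_j$. Adding $(1-\alpha)\beta_2$
times \eqref{eq:Ld} to \eqref{eq:Lb} cancels every $\hat t_j$ and leaves
$L_i\mathbf{a}^*=(1-\alpha)\E_i[\beta_1\theta+\beta_2t_i]$. By \eqref{eq:br},
$\mathbf{a}^*$ is an equilibrium.

\medskip
\noindent\textbf{Step 3: Uniqueness.}
Let $\mathbf{a}$ be any equilibrium. Put $\mathbf{e}=\mathbf{a}-\mathbf{a}^*$,
and let $M$ be the largest of the finitely many numbers $|e_j(h_j)|$ with
$j\in N$ and $h_j\in H_j$. By \eqref{eq:br}, $L_i\mathbf{e}=0$ for every $i$
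and $h_i$, so
\[
 |e_i|=\delta\,\Bigl|\sum_{j\ne i}\E_i[e_j]\Bigr|\le\alpha M .
\]
Thus $M\le\alpha M$, and $M=0$ because $\alpha<1$.
\end{proof}

\section{Proofs for Section~\ref{sec:collective}}\label{app:collective}

\begin{proof}[Proof of Theorem~\ref{thm:reach}]
Sum \eqref{eq:short} over $i$. The term $c_kx_k$ occurs $1+r_k$ times, and
$(1+r_k)c_k=g(r_k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:platform}]
A high type writes a high post with probability $\lambda$, and a low type does
so with probability $1-\mu<\lambda$. Hence
$\E[z_k\mid\bar t]-\E[z_k\mid\underline t]=K$. By Bayes' rule, the same
inequality gives $\E[t_k\mid\bar s]>\E[t_k\mid\underline s]$, so $K>0$. The
variable $\E[x_k\mid\mathbf{t}]$ depends only on $t_k$, has mean zero, and is
larger by $K$ at $\bar t$ than at $\underline t$. It therefore equals
$K(\mathbf{1}_{t_k=\bar t}-p)$, and \eqref{eq:aggregate} gives
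\[
 A(G)=A_0+K\sum_{k\in N}g(r_k)\,(\mathbf{1}_{t_k=\bar t}-p),
\]
where $A_0$ does not depend on $G$.

Thus $A$ increases strictly in the reach of each high type and decreases
strictly in the reach of each low type. A reach of $0$ or $n-1$ determines the
readers of a post, which proves (i). Raising $r_k$ from $0$ to $n-1$ changes
$A$ by $(n-1+\alpha)K(\mathbf{1}_{t_k=\bar t}-p)$. The two networks obtained
in (ii) differ by this change for one user of each type, so their values
differ by $(n-1+\alpha)K(1-2p)$. The two networks in (iii) differ by this
change for every user, so their values differ by $(n-1+\alpha)K(n_h-np)$.
\end{proof}

\end{document}
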